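\documentclass[10pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\pfstep}[1]{\vspace{.5em}{\it\noindent #1.}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^3}
\newcommand{\rd}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\ud}{\mathrm d}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\hp}{\hat p}
\newcommand{\hq}{\hat q}
\newcommand{\hP}{\hat P}
\newcommand{\sE}{\mathsf E}
\newcommand{\sB}{\mathsf B}
\newcommand{\bH}{\mathbf H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\cH}{\mathcal H}
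\newcommand{\ini}{\mathrm{in}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\title{Global solutions and scattering for the\\
ultrarelativistic Vlasov--Maxwell--Landau system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Vlasov--Maxwell--Landau system for massless particles on $\R^3$, with the physical Coulomb collision kernel. We prove global existence, uniqueness, sharp decay and scattering to free transport for two classes of finite-mass data without symmetry. The first consists of data near vacuum with an arbitrary non-degenerate profile. The second is a neighborhood of an infinite-dimensional family of arbitrarily large data, which contains traveling J\"uttner distributions of any mass as well as plasmas far from equilibrium carrying large electromagnetic fields. In contrast to the non-relativistic Coulomb case, the scattering states are not thermalized. For the Landau equation without field we need no non-degeneracy: every small, localized, bounded datum launches a global bounded solution, which scatters weakly.

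The proofs rest on a null structure of the collision kernel, which we express as an exact conformal covariance, on energy estimates that are uniform in the collision strength, and on a maximum principle with a barrier that has a cusp at zero momentum.
\end{abstract}

\section{Introduction}

Let $f_\pm(t,x,p)\geq 0$ be the densities of two oppositely charged species of massless particles, where $t\geq 0$ and $x,p\in\R^3$. Write $\hp=p/|p|$ for the velocity and $f=f_++f_-$. With all physical constants set to one, the ultrarelativistic Vlasov--Maxwell--Landau system is
\begin{equation}\label{VML}
\begin{gathered}
\rd_tf_\pm+\hp\cdot\nabla_xf_\pm\pm(E+\hp\times B)\cdot\nabla_pf_\pm=Q(f,f_\pm),\\
\rd_tE=\nabla\times B-\int_{\R^3}\hp\,(f_+-f_-)\,\ud p,\qquad \rd_tB=-\nabla\times E,
\end{gathered}
\end{equation}
together with the constraints
\begin{equation}\label{constraints}
\nabla\cdot E=\int_{\R^3}(f_+-f_-)\,\ud p,\qquad \nabla\cdot B=0.
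\end{equation}
The collision operator is
\begin{equation}\label{Q}
Q(g,h)(p):=\nabla_p\cdot\int_{\R^3}\Phi(p,q)\big(g(q)\nabla h(p)-h(p)\nabla g(q)\big)\,\ud q,
\end{equation}
\begin{equation}\label{Phi}
\Phi(p,q):=(1-\hp\cdot\hq)I+\hp\otimes\hq+\hq\otimes\hp .
\end{equation}
The matrix \eqref{Phi} is the Belyaev--Budker kernel \cite{BeBu} for Coulomb collisions at zero rest mass. It also governs small-angle scattering in a quark--gluon plasma \cite{BlLiMc}.

We are interested in a plasma of finite mass which expands into empty space. For the Vlasov--Maxwell--Landau system with Coulomb collisions, with or without rest mass, we know of no global stability result in this regime. Even without the field, the only nonlinear near-vacuum result for a Coulomb kernel that we know of is the recent non-relativistic theorem of Li \cite{Li}, for positive data which are analytic in velocity and Gaussian in space. This paper treats the ultrarelativistic system, including the field.

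The basic weight is
\begin{equation}\label{w}
w(t,x,p):=\tfrac12|p|\,\jb{x-t\hp}^2,\qquad \jb{y}:=(1+|y|^2)^{1/2}.
\end{equation}
It is constant along free trajectories. For $a,\theta>0$, the \emph{traveling J\"uttner distribution} $f_\pm=ae^{-w/\theta}$, $E=B=0$, is an exact solution of finite mass.

To describe the data, let $\mathbf e_i$ be the standard basis of $\R^3$ and put
\begin{equation}\label{frame}
e_i(x):=\frac{1-|x|^2}2\,\mathbf e_i+x_i\,x+x\times\mathbf e_i,\qquad
X:=\frac{(1-|x|^2,\,2x)}{1+|x|^2}\in\Sp,\qquad P_i:=e_i(x)\cdot p .
\end{equation}
The vectors $e_i(x)$ are orthogonal and have length $\frac12\jb x^2$, so $|P|=w(0,x,p)$. Fix an integer $k\geq2$ and a real number $\ell\geq3$, and let $L^2_\ell:=L^2(\R^3,\jb p^{2\ell}\ud p)$.

\begin{definition}[Data]\label{def:data}
Let $\bH:=H^k(\Sp;L^2_\ell)^2\times H^k(\Sp;\R^3)^2$. We identify $U=(\phi_+,\phi_-,\sE,\sB)\in\bH$ with the initial data
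$$f_\pm(0,x,p)=\phi_\pm(X,P),\qquad E(0,x)=8\jb x^{-6}\sE_i(X)e_i(x),\qquad B(0,x)=8\jb x^{-6}\sB_i(X)e_i(x).$$
We call $U$ \emph{admissible} if $\phi_\pm\geq0$ and \eqref{constraints} holds. We call it \emph{non-degenerate} if $\phi_++\phi_-\geq\psi(|P|)$ for some measurable $\psi\geq0$ which is not a.e.\ zero.
\end{definition}

The space $\bH$ contains all Schwartz data, and its norm involves no derivatives in $P$. Non-degenerate data are dense among admissible data, since one can add $\eta e^{-|P|}$ to both species.

\begin{definition}[Strong solutions]\label{def:strong}
A \emph{global strong solution} is a distributional solution of \eqref{VML}, \eqref{constraints} such that $(t,x)\mapsto(f_\pm(t,x,\cdot),E,B)$ is continuous from $[0,\infty)\times\R^3$ to $(L^2_\ell)^2\times\R^6$ and $\nabla_pf_\pm\in L^2_{\rm loc}([0,\infty)\times\R^3;L^2_\ell)$.
\end{definition}

All our solutions obey, for some constant $D$, the decay estimates
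\begin{equation}\label{decay}
\int_{\R^3}(|f_+|+|f_-|)\,\ud p\leq\frac D{\jb{t+|x|}^2\jb{t-|x|}^4},\qquad
|E|+|B|\leq\frac D{\jb{t+|x|}\jb{t-|x|}^3}.
\end{equation}
These are the sharp rates for free transport and for the free Maxwell equations with data in $\bH$. Our first theorem concerns data near vacuum.

\begin{theorem}[Near vacuum]\label{thm:small}
Let $U_0\in\bH$ be admissible and non-degenerate. There exist $\ep_0,\delta,C>0$ with the following property. If $0<\ep\leq\ep_0$ and $U_\ini$ is admissible with $\|U_\ini-\ep U_0\|_\bH\leq\delta\ep$, then there is a unique global strong solution with data $U_\ini$. It satisfies $f_\pm\geq0$ and \eqref{decay} with $D=C\ep$.
\end{theorem}

The second theorem requires neither small size nor closeness to equilibrium.

\begin{theorem}[Large data]\label{thm:large}
Let $\phi_\pm\in L^2_\ell$ be any non-negative functions of $P$ with $\int\phi_+=\int\phi_->0$, let $\sE,\sB\in\R^3$ be any constant vectors, and set $U_0=(\phi_+,\phi_-,\sE,\sB)$. There exist $\delta,C>0$ such that every admissible $U_\ini$ with $\|U_\ini-U_0\|_\bH\leq\delta$ launches a unique global strong solution. It satisfies $f_\pm\geq0$ and \eqref{decay} with $D=C$. Its difference from the solution with data $U_0$ satisfies \eqref{decay} with $D=C\|U_\ini-U_0\|_\bH$.
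\end{theorem}

The choice $\phi_\pm=ae^{-|P|/\theta}$, $\sE=\sB=0$ gives the nonlinear stability of traveling J\"uttner distributions of arbitrary mass. Non-zero constants $\sE,\sB$ correspond to linked fields of the type found by Ra\~nada \cite{Ra}.

To describe the long-time behavior, set $h^\sharp(t,x,p):=h(t,x+t\hp,p)$.

\begin{theorem}[Scattering]\label{thm:scatter}
For each solution in Theorem~\ref{thm:small} or \ref{thm:large} there are $f_{\pm,\infty}\in L^1(\R^6)$ such that
$$\lim_{t\to\infty}\|f_\pm^\sharp(t)-f_{\pm,\infty}\|_{L^1(\R^6)}=0 .$$
Moreover, the radiation field $\lim_{r\to\infty}r\,(E,B)(u+r,r\omega)$ exists for all $u\in\R$ and $\omega\in\mathbb S^2$.
\end{theorem}

In the non-relativistic Coulomb problem, collisions act forever and force the scattering state to be Gaussian in $x$, however small the data are \cite{Li}. Here there is no restriction of this kind.

\begin{theorem}[No thermalization]\label{thm:dense}
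Let $g_\pm\in L^1(\R^6)$ be non-negative with equal integrals, and let $\eta>0$. There is an admissible non-degenerate $U_0$ such that, for all small $\ep>0$, the solution with data $\ep U_0$ satisfies $\|\ep^{-1}f_{\pm,\infty}-g_\pm\|_{L^1(\R^6)}\leq\eta$.
\end{theorem}

When $f_+=f_-$ and $E=B=0$, the system reduces to the ultrarelativistic Landau equation
\begin{equation}\label{Landau}
\rd_tf+\hp\cdot\nabla_xf=Q(f,f),\qquad f|_{t=0}=f_\ini .
\end{equation}
For this equation we treat a full neighborhood of vacuum, which includes compactly supported data. Weak solutions are defined by \eqref{weak} below.

\begin{theorem}[Stability of vacuum for the Landau equation]\label{thm:vacuum}
Let $\sigma>3$. There exist $\ep_0,C>0$ depending only on $\sigma$ such that, if $\ep\leq\ep_0$ and $f_\ini$ is measurable with
$$0\leq f_\ini(x,p)\leq\ep\,(1+w(0,x,p))^{-\sigma},$$
then \eqref{Landau} has a global weak solution with
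\begin{equation}\label{pointwise}
0\leq f(t,x,p)\leq C\ep\,(1+w(t,x,p))^{-\sigma}.
\end{equation}
Every weak solution satisfying \eqref{pointwise} obeys the density bound in \eqref{decay} with $D\lesssim\ep$, and $f^\sharp(t)$ converges weakly in $L^1(\R^6)$ to a limit $f_\infty$. For $\varphi\in C_c^\infty(\R^3\times(\R^3\setminus\{0\}))$ and $t\geq0$,
\begin{equation}\label{rate}
\Big|\iint(f^\sharp(t)-f_\infty)\,\varphi\,\ud x\,\ud p\Big|\leq C_\varphi\,\ep^2\jb t^{-1}.
\end{equation}
\end{theorem}

\begin{remark}[What is not proved]
The threshold $\ep_0$ in Theorem~\ref{thm:small} depends on the profile $U_0$, and compactly supported densities are covered only in the absence of the field. Admissible data have zero total charge, because $|E(0,x)|\lesssim\jb x^{-4}$. Theorem~\ref{thm:vacuum} makes no claim of uniqueness. Finally, our proofs use that the rest mass is zero and do not apply to massive particles.
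\end{remark}

\subsection{Method of proof}

\subsubsection{Decay and the null structure}
The following heuristics are not used in the proofs. Along a free trajectory, the density of a localized massless gas is $O(t^{-2})$, while each angular derivative in $p$ costs a factor $t$. A naive count therefore gives $Q=O(1)$.

However, on the plane $\hp^\perp$ the quadratic form $\Phi(p,q)$ equals $(1-\hp\cdot\hq)I$. If $x-t\hp$ and $x-t\hq$ are both bounded, then $1-\hp\cdot\hq=O(t^{-2})$. The mixed radial and angular entries gain $t^{-1}$ for the same reason. There remains a first-order term of apparent size $t^{-1}$, but it contains the same small factor, since
$$\nabla_p\cdot(\Phi\nabla_p\hp_i)=-2|p|^{-2}(1-\hp\cdot\hq)\hp_i .$$
Thus $Q=O(t^{-2})$, which is integrable. The use of weights in $x-tv$ to turn the vanishing of a Landau kernel on the diagonal into time decay is due to Luk \cite{Luk}, for the non-relativistic equation with $\gamma\in(-2,0)$. The non-relativistic Coulomb kernel is instead singular on the diagonal.

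\subsubsection{Conformal covariance}
In our problem these cancellations come from an identity: $|p|Q$ is covariant under Lorentz transformations and dilations of $p$, with exactly the homogeneity that makes \eqref{VML} conformally invariant. We can therefore use Penrose's compactification \cite{Pe}, as was done for wave and gauge fields in \cite{CBCh,Ch}. It turns $w$ into the particle energy, and the global problem into a problem on $[0,\pi]\times\Sp$. In a left-invariant frame on $\Sp$ the equations have constant coefficients, and the right-invariant vector fields serve as commutators.

\subsubsection{Energy estimates}
The velocity $\hp$ is discontinuous at $p=0$, and diffusion carries particles there immediately. For this reason we never commute with $\nabla_P$, and the Lorentz force must be absorbed by the diffusion. Near vacuum the diffusion has size $\ep$, so we prove a perturbation result which is uniform in $\ep$.

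The large reference solutions are those that are independent of $X$. For them the friction term, whose divergence is singular at $P=0$, is critical with respect to the diffusion. We control it with Hardy's inequality and the equi-integrability given by the entropy. Entropy plays a similar role for the homogeneous Landau equation with $\gamma=-2$ in \cite{Wu}.

\subsubsection{The maximum principle}
For Theorem~\ref{thm:vacuum} we use, as in \cite{Luk}, a weighted maximum principle that needs no lower bound on the diffusion. The new difficulty is the unbounded reaction term $4mf/|P|$, where $m=\int f/|P|$. A barrier with a conical tip would require $m\lesssim\rho:=\int f$, which fails near vacuum regions. A barrier behaving like $1-c|P|^{1/2}$ produces the good term $-\rho|P|^{-3/2}$ for every angular distribution of the particles. This matches the interpolation inequality $m\lesssim\|f\|_{L^\infty}^{1/3}\rho^{2/3}$ exactly.

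\subsection{Related works}

\subsubsection{Collisional models near vacuum}
The subject begins with Illner--Shinbrot \cite{IlSh} for the cutoff Boltzmann equation; see \cite{BGGL} for a scattering theory. Long-range interactions with $\gamma>-2$ were treated by Luk \cite{Luk}, Chaturvedi \cite{Cha1,Cha2} and He--Li \cite{HeLi}. For the non-relativistic Coulomb kernel, Chaturvedi--Luk \cite{ChLu} proved the linear stability of traveling Maxwellians, and Li \cite{Li} proved the nonlinear theorem described above. None of these works includes a field. Near-vacuum results with a self-consistent field, due to Guo \cite{Guo} and Cao--Li \cite{CaLi}, concern cutoff Boltzmann collisions. The latter treats the relativistic Vlasov--Maxwell--Boltzmann system.

\subsubsection{The relativistic Landau--Maxwell system}
Global solutions near a spatially constant J\"uttner equilibrium were constructed by Strain--Guo \cite{StGu} on the torus and by Yang--Yu \cite{YaYu} on $\R^3$. On $\R^3$ these solutions have infinite mass.

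\subsubsection{Massless kinetic equations}
Bigorgne \cite{Bi} proved small data global existence for the collisionless massless Vlasov--Maxwell system, for densities that vanish near $p=0$. The Landau operator does not preserve this condition. The conformal method was applied to collisionless massless matter in \cite{CBNo,JTV}, and Weyl rescaling was used to find exact solutions of a relaxation model in \cite{DHMNS}. For the massless Boltzmann equation with cutoff, see \cite{LNST,STV}.

\subsection{Outline of the paper}
\textbf{Section~\ref{sec:notation}} fixes notation. In \textbf{Section~\ref{sec:structure}} we analyze the collision operator and pass to the cylinder. \textbf{Section~\ref{sec:EE}} contains the energy estimates, \textbf{Section~\ref{sec:large}} the large reference solutions, and \textbf{Section~\ref{sec:MP}} the maximum principle. Theorems~\ref{thm:small} and \ref{thm:large} are proved in \textbf{Section~\ref{sec:everything}}, and the asymptotic statements in \textbf{Section~\ref{sec:long}}.

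\section{Notations}\label{sec:notation}

Repeated Latin indices are summed from $1$ to $3$.

\textbf{The sphere.} We regard $\Sp$ as the group of unit quaternions and $\R^3$ as the imaginary quaternions. Let $\chi(X)$ be the distance from $X$ to $1$. The left-invariant fields $e_i(X)=X\mathbf e_i$ and the right-invariant fields $R_i(X)=\mathbf e_iX$ are two orthonormal frames of Killing fields, and $[e_i,R_j]=0$. The Levi-Civita connection is $\nabla_{e_i}e_j=\frac12[e_i,e_j]=\varepsilon_{ijl}e_l$. For a vector field $\sE_ie_i$,
$$\dv\sE=e_i\sE_i,\qquad(\curl\sE)_i=\varepsilon_{ijl}e_j\sE_l-2\sE_i .$$
The map in \eqref{frame} is $X=(1+x)(1-x)^{-1}$. Since $\ud X=2(1-x)^{-1}\ud x\,(1-x)^{-1}$, it pulls $e_i(X)$ back to $\frac12(1+x)\mathbf e_i(1-x)$, which is the vector $e_i(x)$ in \eqref{frame}. We denote by $\Pi_N$ the projection onto the first $N$ eigenspaces of $\Delta_{\Sp}$. It commutes with $e_i$ and $R_i$.

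\textbf{Norms.} Let $\cH^j:=H^j(\Sp;L^2_\ell)$, with $\|h\|_j^2:=\sum_{|\alpha|\leq j}\|\jb P^\ell R^\alpha h\|^2_{L^2(\Sp\times\R^3)}$. Here $R^\alpha$ runs over products of at most $j$ of the $R_i$. The norm of $H^j(\Sp)$ is defined in the same way. Since $k\geq2$, the Sobolev and Leibniz inequalities give
\begin{equation}\label{product}
\cH^k\subset C(\Sp;L^2_\ell),\qquad\|ah\|_k\lesssim\|a\|_{H^k(\Sp)}\|h\|_k .
\end{equation}
For $U=(f_+,f_-,\sE,\sB)$ we write $\|\nabla_PU\|_k^2:=\sum_\pm\|\nabla_Pf_\pm\|_k^2$. Let $\cX(T)$ be the space of $U\in C([0,T];\bH)$ with $\nabla_Pf_\pm\in L^2([0,T];\cH^k)$. For $\ep\in(0,1]$ we equip it with the norm
$$\|U\|_{\cX_\ep}^2:=\sup_{[0,T]}\|U\|_\bH^2+\ep\int_0^T\|\nabla_PU\|_k^2\,\ud\tau .$$

\textbf{Moments.} For a function $g$ of the momentum, define
$$\rho[g]:=\int g\,\ud p,\qquad J[g]:=\int\hp\,g\,\ud p,\qquad m[g]:=\int\frac g{|p|}\,\ud p,\qquad\lambda[g]:=\rho[g]-|J[g]|.$$
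All four are Lipschitz on $L^2_\ell$. On the cylinder, moments are taken in the variable $P$.

\section{The collision operator and the null structure}\label{sec:structure}

\subsection{The coefficients}

\begin{lemma}\label{lem:coeff}
If $g,\nabla g\in L^2_\ell$, then $\int\Phi(p,q)\nabla g(q)\,\ud q=-2m[g]\hp$, and
\begin{equation}\label{Qfinite}
Q(g,h)=\nabla_p\cdot\big(A[g]\nabla_ph+2m[g]\,\hp\,h\big),\qquad A[g]:=(\rho-J\cdot\hp)I+\hp\otimes J+J\otimes\hp,
\end{equation}
where $\rho=\rho[g]$ and $J=J[g]$. Moreover,
\begin{equation}\label{ellip}
A[g]\hp=\rho\hp+J,\qquad\lambda[g]\,I\leq A[g]\leq(\rho+|J|)\,I .
\end{equation}
The functional $\lambda$ is monotone, and $\lambda[g]>0$ for every non-negative $g\in L^1$ which is not a.e.\ zero.
\end{lemma}
\begin{proof}
The $q$-divergences of the three terms in \eqref{Phi} are $-(\hp-(\hp\cdot\hq)\hq)/|q|$, $2\hp/|q|$ and $(\hp-(\hp\cdot\hq)\hq)/|q|$. Integration by parts gives the first claim, and \eqref{Qfinite} follows. The matrix $\hp\otimes J+J\otimes\hp$ has eigenvalues $J\cdot\hp\pm|J|$ and $0$. Hence $A[g]$ has eigenvalues $\rho\pm|J|$ and $\rho-J\cdot\hp$. (The same computation shows $\Phi\geq0$.) Finally, $\lambda[g]=\min_{|e|=1}\int(1-e\cdot\hp)g\,\ud p$, and $1-e\cdot\hp>0$ for a.e.\ $p$.
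\end{proof}

We take \eqref{Qfinite} as the definition of $Q(g,\cdot)$ whenever $(1+|p|^{-1})g\in L^1$. Its adjoint is
$$L_g\varphi:=\nabla_p\cdot(A[g]\nabla_p\varphi)-2m[g]\,\hp\cdot\nabla_p\varphi .$$
A \emph{weak solution} of \eqref{Landau} is a bounded $f\geq0$, with $\rho[f]$ locally bounded, such that
\begin{equation}\label{weak}
\iiint f\,(\rd_t\varphi+\hp\cdot\nabla_x\varphi+L_f\varphi)\,\ud t\,\ud x\,\ud p+\iint f_\ini\,\varphi|_{t=0}\,\ud x\,\ud p=0
\end{equation}
for all $\varphi\in C_c^\infty([0,\infty)\times\R^6)$. We always take the representative which is weak-$*$ continuous in $t$.

For both weak and strong solutions it is enough to use test functions supported in $\{p\neq0\}$. Indeed, a cutoff at $|p|\sim\eta$ has gradient $O(\eta^{1/2})$ in $L^2$, and $L_f$ applied to it is $O(\eta)$ in $L^1$.

\subsection{Covariance}

Identify $p\neq0$ with the null vector $\mathbf p=(|p|,p)$. Proper orthochronous Lorentz transformations then act on $p$, and they preserve the measure $\ud p/|p|$.

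\begin{lemma}\label{lem:cov}
Let $P=\kappa^{-1}\Lambda p$, where $\kappa>0$ and $\Lambda$ is such a transformation. Write $\tilde g(P)=g(p)$ and $\tilde\varphi(P)=\varphi(p)$. If $(1+|p|^{-1})g\in L^1$ and $\varphi$ is smooth on $\{p\neq0\}$, then
\begin{equation}\label{cov}
|p|\,(L_g\varphi)(p)=\kappa^2\,|P|\,(L_{\tilde g}\tilde\varphi)(P).
\end{equation}
\end{lemma}
\begin{proof}
If $\Lambda=I$, this follows from $A[g]=\kappa^3A[\tilde g]$ and $m[g]=\kappa^2m[\tilde g]$. So let $\kappa=1$. By locality in $\varphi$ and density in $g$, we may assume $g,\varphi\in C_c^\infty(\R^3\setminus\{0\})$. For $h$ in the same space,
\begin{equation}\label{trilinear}
\int h\,|p|L_g\varphi\,\frac{\ud p}{|p|}=-\iint|p||q|\,\Phi(p,q)\nabla\varphi(p)\cdot\big(g(q)\nabla h(p)-h(p)\nabla g(q)\big)\frac{\ud p}{|p|}\frac{\ud q}{|q|}.
\end{equation}
Let $\mathbf m=-\ud t^2+\ud x^2$ and consider the Lorentz covariant tensor
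$$S^{\mu\nu}:=-\mathbf m(\mathbf p,\mathbf q)\,\mathbf m^{\mu\nu}+\mathbf p^\mu\mathbf q^\nu+\mathbf q^\mu\mathbf p^\nu .$$
Its spatial part is $|p||q|\Phi$. Since $\mathbf p$ and $\mathbf q$ are null, $S^{\mu\nu}\mathbf p_\nu=S^{\mu\nu}\mathbf q_\nu=0$. The covectors $\mathbf p_\nu$ and $\mathbf q_\nu$ are the conormals of the cone at $\mathbf p$ and $\mathbf q$. Therefore
$$S\big(\ud\varphi(\mathbf p),\,g(\mathbf q)\,\ud h(\mathbf p)-h(\mathbf p)\,\ud g(\mathbf q)\big)$$
does not depend on how $g,h,\varphi$ are extended off the cone. For extensions independent of the time component, it is the integrand in \eqref{trilinear}. Thus \eqref{trilinear} is Lorentz invariant. Since $h$ is arbitrary, \eqref{cov} follows.
\end{proof}

\subsection{The system on the cylinder}

Let $r=|x|$, $u=t-r$ and $v=t+r$. The Penrose map \cite{Pe} is
$$\tau=\arctan v+\arctan u,\qquad\chi=\arctan v-\arctan u,\qquad X=\Big(\cos\chi,\,\frac xr\sin\chi\Big).$$
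It is a diffeomorphism from $[0,\infty)\times\R^3$ onto $\cD:=\{(\tau,X):\tau\geq0,\ \tau+\chi(X)<\pi\}$, and it agrees with \eqref{frame} at $t=0$. One has
\begin{equation}\label{Omega}
-\ud\tau^2+g_{\Sp}=\Omega^2\mathbf m,\qquad\Omega=\frac2{\jb u\jb v},\qquad\rd_\tau=\frac{1+t^2+r^2}2\,\rd_t+t\,x\cdot\nabla_x .
\end{equation}

To a momentum $p$ we associate the null covector $\xi=-|p|\,\ud t+p\cdot\ud x$, and we set $P_i:=\xi(e_i)$. The frame $(\Omega\rd_\tau,\Omega e_i)$ is orthonormal for $\mathbf m$ and equals $(\rd_t,\rd_{x_i})$ at the origin. Hence, for a smooth family of proper orthochronous Lorentz transformations $\Lambda(t,x)$,
\begin{equation}\label{Pp}
P=\Omega^{-1}\Lambda p,\qquad\frac{\ud p}{|p|}=\Omega^2\,\frac{\ud P}{|P|},\qquad|P|=-\xi(\rd_\tau)=w .
\end{equation}
Let $F=E_i\,\ud x^i\wedge\ud t+\frac12\varepsilon_{ijl}B_i\,\ud x^j\wedge\ud x^l$. Define $\sE,\sB$ by writing the same two-form in the same way in the coframe dual to $(\rd_\tau,e_i)$. We regard $f_\pm$ as functions of $(\tau,X,P)$ without rescaling them. At $t=0$ these conventions agree with Definition~\ref{def:data}, and $\ud x\,\ud p=\ud X\,\ud P$.

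For $U=(f_+,f_-,\sE,\sB)$ and $V=(g_+,g_-,\sE',\sB')$ define
\begin{equation}\label{flux}
\begin{gathered}
\cT:=\rd_\tau+\hP_ie_i,\qquad b_\pm[U]:=2m[f]\hP\mp(\sE+\hP\times\sB),\\
\cJ_\pm(U,V):=A[f]\nabla_Pg_\pm+b_\pm[U]\,g_\pm .
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:conf}
Under this change of variables, \eqref{VML} is equivalent to the case $\ep=1$ of
\begin{gather}
\cT f_\pm=\ep\,\nabla_P\cdot\cJ_\pm(U,U),\label{kin}\\
\rd_\tau\sE=\curl\sB-J[f_+-f_-],\qquad\rd_\tau\sB=-\curl\sE\label{max}
\end{gather}
on $\cD$, provided that the constraints \eqref{constraints}, respectively
\begin{equation}\label{con}
\dv\sE=\rho[f_+-f_-],\qquad\dv\sB=0,
\end{equation}
are included. The equivalence holds for strong solutions, defined on $\cD$ as in Definition~\ref{def:strong}, and for weak solutions of the equation without field.
\end{proposition}
\begin{proof}
\pfstep{Step~1: The Vlasov operator} The vector field
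$$\mathcal V_\pm:=|p|\big(\rd_t+\hp\cdot\nabla_x\pm(E+\hp\times B)\cdot\nabla_p\big)$$
is the restriction to $\{H=0\}$ of the Hamiltonian field of $H=\frac12\mathbf m^{-1}(\xi,\xi)$, for the canonical symplectic form twisted by $\pm F$. The Hamiltonian of the cylinder metric is $\Omega^{-2}H$. On $\{H=0\}$ its Hamiltonian field is thus $\Omega^{-2}\mathcal V_\pm$. That field generates the Lorentz force law $\nabla_{\xi^\sharp}\xi_\mu=\pm F_{\mu\nu}\xi^\nu$ of the cylinder. In the frame $(\rd_\tau,e_i)$ there are no connection terms, since $P_iP_j\nabla_{e_i}e_j=0$. Therefore
\begin{equation}\label{Vcov}
\mathcal V_\pm=\Omega^2|P|\big(\cT\pm(\sE+\hP\times\sB)\cdot\nabla_P\big).
\end{equation}

\pfstep{Step~2: The kinetic equation} The Lorentz force is divergence-free in the momentum. So the weak form of the kinetic equation is the vanishing of
$$\int f_\pm\,\big(\mathcal V_\pm\varphi+|p|L_f\varphi\big)\,\ud t\,\ud x\,\frac{\ud p}{|p|},$$
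up to the initial term. By \eqref{Vcov} and Lemma~\ref{lem:cov} with $\kappa=\Omega$, the operator is $\Omega^2$ times its counterpart on the cylinder. By \eqref{Omega} and \eqref{Pp}, the measure is $\Omega^{-2}\ud\tau\,\ud X\,\ud P/|P|$. The two weak forms thus coincide.

\pfstep{Step~3: The field} The Maxwell equations, including the constraints, say that $\ud F=0$ and that $\ud{*F}$ equals $*j$ up to a conventional sign, where $j=\int\xi\,(f_+-f_-)\,\ud p/|p|$. On the cylinder the current is $\Omega^{-2}j$, by \eqref{Pp}. The Hodge star is unchanged on two-forms and is multiplied by $\Omega^2$ on one-forms. So the equations are unchanged.

\pfstep{Step~4: The regularity classes} The maps $p\mapsto P$ are bi-Lipschitz and homogeneous of degree one, and they depend smoothly on $(t,x)$. Composition with them is a strongly continuous family of isomorphisms of $L^2_\ell$. Hence the conditions in Definition~\ref{def:strong}, and those for weak solutions, are preserved.
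\end{proof}

Bounds on the cylinder give decay in Minkowski space.

\begin{lemma}\label{lem:decay}
Let $h$ be a function on $\cD\times\R^3$ and let $N(h):=\sup_\cD\int|h|\,\ud P$. Then
\begin{equation}\label{hdecay}
\int|h|(t,x,p)\,\ud p\leq\frac{8N(h)}{\jb v^2\jb u^4},\qquad\|h^\sharp(t)\|_{L^1(\R^6)}\lesssim N(h).
\end{equation}
Also $|E|+|B|\lesssim\jb v^{-1}\jb u^{-3}\sup_\cD(|\sE|+|\sB|)$. If $\sE,\sB$ are continuous on $\overline\cD$, then the radiation field exists.
\end{lemma}
\begin{proof}
By \eqref{Pp}, $\ud p=\Omega^2(|p|/w)\,\ud P$, and $|p|/w=2\jb{x-t\hp}^{-2}\leq2\jb u^{-2}$. This gives the first bound. The second follows by integrating in $x$.

We have $\rd_u=\jb u^{-2}(\rd_\tau-\rd_\chi)$ and $\rd_v=\jb v^{-2}(\rd_\tau+\rd_\chi)$. A Euclidean unit vector $e$ tangent to a sphere $\{|x|=r\}$ has length $\Omega$ on the cylinder. Hence $F(\rd_u,e)=O(\jb v^{-1}\jb u^{-3})$, and all other components in the frame $(\rd_u,\rd_v,e,e')$ are $O(\jb v^{-2}\jb u^{-2})$. As $r\to\infty$ with $u$ and $x/r$ fixed, $r\Omega\to\jb u^{-1}$ and $(\tau,X)$ converges to a point of $\overline\cD$ with $0<\chi<\pi$. So $rF(\rd_u,e)$ converges, and $r$ times the other components tends to zero.
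\end{proof}

\section{Energy estimates}\label{sec:EE}

In this section we work on $[0,T]\times\Sp\times\R^3$ with $T\leq\pi$.

\subsection{Preliminaries}

The next two lemmas are versions on $\Sp$ of standard facts about kinetic Fokker--Planck equations; compare \cite{De}. In both, $\ell'\geq0$ and $\mathcal L:=L^2(\Sp;L^2_{\ell'})$.

\begin{lemma}\label{lem:chain}
Suppose that $h,\nabla_Ph,S,G\in L^2([0,T];\mathcal L)$ and $\cT h=\nabla_P\cdot S+G$. Then $h\in C([0,T];\mathcal L)$. If $\beta(0)=\beta'(0)=0$ and $\beta'$ is Lipschitz and piecewise $C^1$, then
$$\cT\beta(h)=\nabla_P\cdot(\beta'(h)S)-\nabla_P\beta'(h)\cdot S+\beta'(h)G .$$
\end{lemma}
\begin{proof}
Let $h_\eta(X)=\int\zeta_\eta(Y)h(YX)\,\ud Y$, where $\zeta_\eta$ is a smooth approximate identity on $\Sp$. This regularization commutes with $\cT$ and $\nabla_P$, and $e_ih_\eta\in L^2([0,T];\mathcal L)$. Thus $\rd_\tau h_\eta$ is the sum of $\nabla_P\cdot S_\eta$ and a square integrable function. Both conclusions then hold for $h_\eta$ by the usual parabolic theory \cite{LiMa}.

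In the energy identity for $h_\eta-h_{\eta'}$, the term $\hP_ie_i$ drops out by skew-symmetry. Starting this identity from a time at which $h\in\mathcal L$, we see that $h_\eta$ is Cauchy in $C([0,T];\mathcal L)$. We may pass to the limit in the chain rule, because $S_\eta$, $G_\eta$ and $\beta'(h_\eta)$ converge strongly in $L^2$, and $\nabla_P\beta'(h_\eta)$ converges weakly.
\end{proof}

By inserting a cutoff, the chain rule also holds locally in $(\tau,X)$.

\begin{lemma}\label{lem:linear}
Let $A$ be bounded, measurable, symmetric and uniformly positive definite. Let $b$ be bounded, $S\in L^2([0,T];\mathcal L)$ and $h_0\in\mathcal L$. Then
$$\cT h=\nabla_P\cdot(A\nabla_Ph+bh+S),\qquad h(0)=h_0,$$
has a unique solution with $h,\nabla_Ph\in L^2([0,T];\mathcal L)$. If $S=0$ and $h_0\geq0$, then $h\geq0$.
\end{lemma}
\begin{proof}
The $e_i$ are bounded on the range of $\Pi_N$. On that range, the problem
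\begin{equation}\label{Galerkin}
\cT h_N=\Pi_N\nabla_P\cdot(A\nabla_Ph_N+bh_N+S),\qquad h_N(0)=\Pi_Nh_0,
\end{equation}
is therefore a variational parabolic problem with a bounded form satisfying G\aa rding's inequality. It is solvable by Lions' theorem \cite{LiMa}. Testing with $\jb P^{2\ell'}h_N$ bounds $h_N$ and $\nabla_Ph_N$ independently of $N$, and any weak limit is a solution. Uniqueness and non-negativity follow from Lemma~\ref{lem:chain}, with $\beta(s)=s^2$ and $\beta(s)=\min\{s,0\}^2$, and Gr\"onwall's inequality.
\end{proof}

By \eqref{flux}, the entries of $A[f]$ and $b_\pm[U]$ are finite sums of terms $a(X)c(\hP)$, where $c$ is a fixed polynomial and $a$ is a component of $\rho[f]$, $J[f]$, $m[f]$, $\sE$ or $\sB$. So \eqref{product} gives the bilinear estimate
\begin{equation}\label{bilinear}
\|\cJ_\pm(U,V)\|_k\lesssim\|U\|_\bH\big(\|V\|_\bH+\|\nabla_PV\|_k\big).
\end{equation}

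\subsection{The linearized system}

Fix $M>0$ and a compact set $\cK\subset\bH$ such that $\lambda[\bar f]>0$ everywhere on $\Sp$ for each $\bar U\in\cK$. By compactness, $\lambda[\bar f]\geq\lambda_0>0$ uniformly. Let $\ep\in(0,1]$, and let $\bar U\in\cX(T)$ satisfy
\begin{equation}\label{background}
\bar U([0,T])\subset\cK,\qquad\ep\int_0^T\|\nabla_P\bar U\|_k^2\,\ud\tau\leq M .
\end{equation}
In Propositions~\ref{prop:lin} and \ref{prop:pert}, \textbf{constants depend on $\cK$ and $M$, but not on $\ep$, $T$ or $\bar U$.}

\begin{proposition}\label{prop:lin}
For $V_0\in\bH$ and $S_\pm\in L^2([0,T];\cH^k)$ there is a unique $V=(g_+,g_-,\sE',\sB')\in\cX(T)$ with $V(0)=V_0$ which solves \eqref{max} and
\begin{equation}\label{linearized}
\cT g_\pm=\ep\,\nabla_P\cdot\big(\cJ_\pm(\bar U,V)+\cJ_\pm(V,\bar U)\big)+\sqrt\ep\,\nabla_P\cdot S_\pm .
\end{equation}
It satisfies $\|V\|_{\cX_\ep}\leq C_*(\|V_0\|_\bH+\|S\|_{L^2([0,T];\cH^k)})$.
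\end{proposition}
\begin{proof}
\pfstep{Step~1: Commutators} We claim that for each $\eta>0$ and $|\alpha|\leq k$,
\begin{equation}\label{comm}
\|[R^\alpha,A[\bar f]]h\|_0\leq\eta\|h\|_k+C_\eta\|h\|_0 .
\end{equation}
The components $a$ of $\rho[\bar f]$ and $J[\bar f]$ lie in a compact subset of $H^k(\Sp)$. So $\|a-\Pi_Na\|_{H^k}$ is uniformly small for large $N$, and by \eqref{product} this part contributes at most $\frac\eta2\|h\|_k$. For fixed $N$, the function $\Pi_Na$ is bounded in $C^k$, so its commutator with $R^\alpha$ is bounded by $C_N\|h\|_{k-1}$. Interpolating this norm between $\|h\|_0$ and $\|h\|_k$ proves \eqref{comm}.

\pfstep{Step~2: The system without the term $\cJ_\pm(V,\bar U)$} The equation for $g=g_\pm$ is now of the type in Lemma~\ref{lem:linear}. We estimate its approximations \eqref{Galerkin}, which are smooth in $X$, and omit the index $N$. The operator $R^\alpha$ commutes with $\cT$, $\nabla_P$ and $\Pi_N$. Hence
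$$\frac12\frac{\ud}{\ud\tau}\|R^\alpha g\|_0^2=-\iint\nabla_P\big(\jb P^{2\ell}R^\alpha g\big)\cdot R^\alpha\big(\ep A[\bar f]\nabla_Pg+\ep\,b_\pm[\bar U]g+\sqrt\ep\,S_\pm\big)\,\ud X\,\ud P .$$
We use $|\nabla_P\jb P^{2\ell}|\leq2\ell\jb P^{2\ell}$, \eqref{ellip}, \eqref{product}, Young's inequality, and \eqref{comm} with $h=\nabla_Pg$ and $\eta\ll\lambda_0$. This gives
\begin{align*}
\frac{\ud}{\ud\tau}\|g\|_0^2+\ep\lambda_0\|\nabla_Pg\|_0^2&\leq C\big(\|g\|_0^2+\|S\|_0^2\big),\\
\frac{\ud}{\ud\tau}\|g\|_k^2+\ep\lambda_0\|\nabla_Pg\|_k^2&\leq C\big(\ep\|\nabla_Pg\|_0^2+\|g\|_k^2+\|S\|_k^2\big).
\end{align*}
Add a large multiple of the first inequality to the second, apply Gr\"onwall's inequality, and let $N\to\infty$. Lemma~\ref{lem:chain}, applied to each $R^\alpha g$, shows that $g\in C([0,T];\cH^k)$.

The operator $\curl$ is self-adjoint and commutes with $R^\alpha$. So the free Maxwell flow is a unitary group on $H^k$, and Duhamel's formula gives $\|(\sE',\sB')(\tau)\|_{H^k}\leq\|V_0\|_\bH+C\int_0^\tau\|g_+-g_-\|_k$. Altogether, for every $\tau\leq T$,
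\begin{equation}\label{step2}
\sup_{[0,\tau]}\|V\|_\bH^2+\ep\int_0^\tau\|\nabla_PV\|_k^2\leq C\Big(\|V_0\|_\bH^2+\int_0^\tau\|S\|_k^2\Big).
\end{equation}

\pfstep{Step~3: The full system} The omitted term amounts to replacing $S_\pm$ by $S_\pm+\sqrt\ep\cJ_\pm(V,\bar U)$. By \eqref{bilinear} and \eqref{background},
$$\|\sqrt\ep\,\cJ_\pm(V,\bar U)\|_k^2\leq a(\tau)\|V\|_\bH^2,\qquad a:=C\ep(1+\|\nabla_P\bar U\|_k^2),\qquad\int_0^Ta\leq C(\pi+M).$$
By \eqref{step2}, the $n$th difference of the Picard iterates has squared norm $O((C\int_0^Ta)^n/n!)$. So the iteration converges in $\cX(T)$. The stated bound and uniqueness follow from \eqref{step2} and Gr\"onwall's inequality.
\end{proof}

\subsection{The nonlinear system}

\begin{proposition}\label{prop:pert}
There is $\delta_*>0$ with the following property. Suppose that $\bar U$ satisfies \eqref{background}, \eqref{max} and
$$\cT\bar f_\pm=\ep\,\nabla_P\cdot\cJ_\pm(\bar U,\bar U)-\sqrt\ep\,\nabla_P\cdot S_\pm ,$$
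and that $U_\ini\in\bH$ is admissible with
$$d:=\|U_\ini-\bar U(0)\|_\bH+\|S\|_{L^2([0,T];\cH^k)}\leq\delta_* .$$
Then \eqref{kin}--\eqref{con} has a solution $U\in\cX(T)$ with $U(0)=U_\ini$ and
$$\|U-\bar U\|_{\cX_\ep}\leq2C_*d,\qquad\lambda[f]\geq\lambda_0/2,\qquad f_\pm\geq0 .$$
If $\bar U$, $S$ and $U_\ini$ are independent of $X$, then so is $U$.
\end{proposition}
\begin{proof}
The function $U=\bar U+V$ solves \eqref{kin}, \eqref{max} precisely when $V$ solves the system of Proposition~\ref{prop:lin} with source $S_\pm+\sqrt\ep\cJ_\pm(V,V)$. By \eqref{bilinear},
$$\|\sqrt\ep\,\cJ_\pm(V,V')\|_{L^2([0,T];\cH^k)}\leq C\|V\|_{\cX_\ep}\|V'\|_{\cX_\ep}.$$
For small $\delta_*$, the resulting map is thus a contraction of the ball $\{\|V\|_{\cX_\ep}\leq2C_*d\}$. If the given functions are independent of $X$, the map commutes with left translations of $\Sp$, so its fixed point is independent of $X$.

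After decreasing $\delta_*$, \eqref{product} gives $\lambda[f]\geq\lambda_0/2$. Then $f_\pm\geq0$ by Lemma~\ref{lem:linear}. Integrating \eqref{kin} in $P$ gives $\rd_\tau\rho[f_\pm]+\dv J[f_\pm]=0$. Together with $\dv\curl=0$, this propagates \eqref{con}.
\end{proof}

\begin{proposition}[Uniqueness]\label{prop:unique}
Let $U\in\cX(\pi)$ solve \eqref{kin}, \eqref{max} with $\ep=1$, and suppose $\lambda[f]\geq\lambda_1>0$. Then every strong solution $U'$ on $\cD$ with the same data equals $U$ on $\cD$.
\end{proposition}
\begin{proof}
The difference $V=U'-U=(g_+,g_-,\sE',\sB')$ solves \eqref{max} and
$$\cT g_\pm=\nabla_P\cdot\big(\cJ_\pm(U',V)+\cJ_\pm(V,U)\big).$$
Fix $s<\pi$. On the compact set $\cD_s=\{\tau\geq0,\ \tau+\chi\leq s\}$, the function $U'$ is bounded and uniformly continuous. Let $\zeta=\max\{s-\tau-\chi,0\}$ and
$$y(\tau):=\int_{\Sp}\zeta\,\Big(\sum_\pm\|g_\pm\|_{L^2_\ell}^2+|\sE'|^2+|\sB'|^2\Big)\ud X .$$
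We compute $y'$ with Lemma~\ref{lem:chain} and Poynting's identity, which is justified by the same regularization. Since $\rd_\tau\zeta+|\nabla_X\zeta|\leq0$, the terms containing derivatives of $\zeta$ are non-positive. Also, at each point,
$$\|\cJ_\pm(V,U)\|_{L^2_\ell}\leq C(1+\|\nabla_PU\|_k)\Big(\sum_\pm\|g_\pm\|_{L^2_\ell}+|\sE'|+|\sB'|\Big).$$
As long as the total density $f'$ of $U'$ has $\lambda[f']\geq\lambda_1/2$ on the slices of $\cD_s$, the diffusion absorbs all factors $\nabla_Pg_\pm$. We obtain $y'\leq C(1+\|\nabla_PU\|_k^2)\,y$, so $y=0$, and therefore $\lambda[f']\geq\lambda_1$ on those slices. By continuity, $y=0$ on $[0,s)$. Now let $s\to\pi$.
\end{proof}

\section{The large reference solutions}\label{sec:large}

\begin{proposition}\label{prop:large}
Let $U_0$ be as in Theorem~\ref{thm:large}. Then \eqref{kin}--\eqref{con} with $\ep=1$ has a solution $U\in\cX(\pi)$ with $U(0)=U_0$. It is independent of $X$ and satisfies $f_\pm\geq0$ and $\inf\lambda[f]>0$.
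\end{proposition}
\begin{proof}
\pfstep{Step~1: Local existence} Constant $\sE,\sB$ are divergence-free, so $U_0$ is admissible. Let $\bar f_\pm=e^{\tau\Delta_P}\phi_\pm$, and let the fields of $\bar U$ solve \eqref{max} with the given data. Then $\bar U\in\cX(\pi)$, and $\lambda[\bar f]>0$ by Lemma~\ref{lem:coeff}. Take $\cK=\bar U([0,\pi])$ and $S_\pm=\cJ_\pm(\bar U,\bar U)-\nabla_P\bar f_\pm$. Since $\|S\|_{L^2([0,T];\cH^k)}\to0$ as $T\to0$, Proposition~\ref{prop:pert} gives a solution for a short time.

This argument can be restarted from any data of the same type. It is therefore enough to prove the following: if $T_*\leq\pi$ and a non-negative, $X$-independent solution belongs to $\cX(T)$ for all $T<T_*$, then it belongs to $\cX(T_*)$ and $\inf\lambda[f]>0$. Below, $\rho,J,m,A$ refer to $f=f_++f_-$, and constants are uniform on $[0,T_*)$.

\pfstep{Step~2: Mass and energy} The masses $\rho[f_\pm]$ are constant. By \eqref{max}, $|(\sE,\sB)|$ grows at a rate of at most $\rho$, so it is bounded. Since $\ell\geq3$, we may test \eqref{kin} with $|P|$. By \eqref{ellip},
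$$\frac{\ud}{\ud\tau}\int|P|f=-\int(\rho\hP+J)\cdot\nabla_Pf-2m\rho+\sE\cdot J[f_+-f_-]=\sE\cdot J[f_+-f_-].$$
Hence $\int|P|f\leq C$.

\pfstep{Step~3: Entropy} Let
$$\mathsf H:=\sum_\pm\int f_\pm\log f_\pm,\qquad\mathsf I:=\sum_\pm\int_{\{f_\pm>0\}}\frac{A\nabla_Pf_\pm\cdot\nabla_Pf_\pm}{f_\pm}.$$
For $s\geq0$ we have $-|P|s-e^{-|P|}\leq s\log s\leq s^2$. So $\mathsf H$ is finite and, by Step~2, the negative part of $f_\pm\log f_\pm$ is bounded in $L^1$.

Apply Lemma~\ref{lem:chain} with $\beta'(s)=\log(1+s/\eta)$ for $s\geq0$, and add $(1+\log\eta)$ times the conserved mass. This gives
$$\frac{\ud}{\ud\tau}\int\!\!\int_0^{f_\pm}\big(1+\log(s+\eta)\big)\,\ud s\,\ud P=-\int\frac{A\nabla_Pf_\pm\cdot\nabla_Pf_\pm}{f_\pm+\eta}-\int\frac{f_\pm}{f_\pm+\eta}\,b_\pm\cdot\nabla_Pf_\pm .$$
Integrate in time and let $\eta\to0$. Use monotone convergence for the first two terms and dominated convergence for the last. Since $\nabla_P\cdot b_\pm=4m/|P|$, we obtain
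\begin{equation}\label{entropy}
\mathsf H(\tau)+\int_0^\tau\mathsf I=\mathsf H(0)+4\int_0^\tau m^2,\qquad\tau<T_* .
\end{equation}
In particular $\int_0^\tau\mathsf I<\infty$. By Lemma~\ref{lem:coeff} and the Cauchy--Schwarz inequality for the form $\Phi\geq0$,
$$4m^2=\sum_{a,b\in\{+,-\}}\iint\Phi(P,P')\frac{\nabla f_a(P)}{f_a(P)}\cdot\frac{\nabla f_b(P')}{f_b(P')}\,f_a(P)f_b(P')\,\ud P\,\ud P'\leq\mathsf I .$$
So $\mathsf H\leq\mathsf H(0)$, and hence $\int f_\pm|\log f_\pm|\leq C$.

\pfstep{Step~4: Ellipticity and the friction coefficient} By Steps~2 and 3 and the Dunford--Pettis theorem, the family $\{f(\tau)\}$ is equi-integrable and relatively weakly compact in $L^1$. Every weak limit is non-negative and has mass $\rho>0$. As $\lambda$ is weakly continuous, Lemma~\ref{lem:coeff} gives $\lambda[f]\geq\lambda_1>0$.

Hardy's inequality for $\sqrt{f_\pm}$ now gives $\int f|P|^{-2}\leq\mathsf I/\lambda_1$. Let $\vartheta(r):=\sup_\tau\int_{|P|\leq r}f$, which tends to zero with $r$ by equi-integrability. Splitting the integral defining $m$ at $|P|=r$, we get
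$$m\leq\big(\vartheta(r)\,\mathsf I/\lambda_1\big)^{1/2}+\rho/r .$$
For a small fixed $r$ this gives $4m^2\leq\frac12\mathsf I+C$. Since $\mathsf H\geq-C$, \eqref{entropy} yields $\int_0^{T_*}(\mathsf I+m^2)\leq C$.

\pfstep{Step~5: Conclusion} We have $\lambda_1I\leq A\leq2\rho I$ and $|b_\pm|\leq2m+C$. The weighted energy identity therefore gives
$$\frac{\ud}{\ud\tau}\|f_\pm\|_{L^2_\ell}^2+\lambda_1\|\nabla_Pf_\pm\|_{L^2_\ell}^2\leq C(1+m^2)\|f_\pm\|_{L^2_\ell}^2 .$$
By Gr\"onwall's inequality, $f_\pm$ is bounded in $L^2_\ell$, and $\nabla_Pf_\pm$ and $\cJ_\pm(U,U)$ belong to $L^2([0,T_*];L^2_\ell)$. By Lemma~\ref{lem:chain}, $f_\pm\in C([0,T_*];L^2_\ell)$. The fields are Lipschitz in $\tau$. Thus $U\in\cX(T_*)$.
\end{proof}

\section{The maximum principle}\label{sec:MP}

In this section we construct the solution in Theorem~\ref{thm:vacuum}. Fix $\sigma>3$ and let
$$\Psi(P):=(1+|P|^{1/2})^{-2\sigma},\qquad\text{so that}\qquad\Psi\leq(1+|P|)^{-\sigma}\leq2^\sigma\Psi .$$
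Note that $\Psi\in H^1(\R^3)$ and $(1+|P|^{-1})\Psi\in L^1(\R^3)$.

\subsection{The barrier}

\begin{lemma}\label{lem:barrier}
There is $C_1=C_1(\sigma)$ such that, if $0\leq g\leq M\Psi$ and $0\leq\nu\leq M$, then
$$\nabla_P\cdot\big((A[g]+\nu I)\nabla_P\Psi+2m[g]\hP\Psi\big)\leq C_1M\Psi$$
in the sense of distributions on $\R^3$.
\end{lemma}
\begin{proof}
Write $\rho=\rho[g]+\nu$, $J=J[g]$, $m=m[g]$, $r=|P|$ and $s=r^{1/2}$. The flux is $O(r^{-1/2})$, so its divergence has no singular part at the origin. As a function of $r$, $\Psi$ is decreasing and convex. By \eqref{ellip} and $|J|\leq\rho$, the left side equals
\begin{align*}
(\rho+J\cdot\hP)\Psi''+\frac{2\rho}r\Psi'+2m\Psi'+\frac{4m}r\Psi
&\leq\frac{2\rho}r(r\Psi')'+\frac{4m}r\Psi\\
&=\Big(\rho\,\frac{\sigma(2\sigma s-1)}{s^3(1+s)^2}+\frac{4m}{s^2}\Big)\Psi .
\end{align*}
If $s\geq1/(4\sigma)$, the bracket is at most $C(\rho+m)\leq CM$.

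If $s\leq1/(4\sigma)$, the first term in the bracket is at most $-\rho s^{-3}$, because $\sigma>3$. Splitting the integral defining $m$ at radius $4s$ and using $g\leq M$, we get $m\leq32\pi Ms^2+\rho/(4s)$. So the bracket is at most
\begin{equation*}
-\rho s^{-3}+128\pi M+\rho s^{-3}=128\pi M.\qedhere
\end{equation*}
\end{proof}

\subsection{Construction of the solution}

We use a standard form of velocity averaging; compare \cite{DiLi}.

\begin{lemma}\label{lem:avg}
Let $f^n$ and $G^n_\alpha$ be bounded in $L^2_{\rm loc}(\{t>0,\ p\neq0\})$, with
$$\rd_tf^n+\hp\cdot\nabla_xf^n=\sum_{|\alpha|\leq2}\rd_p^\alpha G^n_\alpha .$$
Then for $\psi\in C_c^\infty(\R^3\setminus\{0\})$, the averages $\int f^n\psi\,\ud p$ are relatively compact in $L^2_{\rm loc}(\{t>0\})$.
\end{lemma}
\begin{proof}
After inserting a cutoff in $(t,x)$, take the Fourier transform $\mathcal F$ in these variables, with dual variable $z=(z_0,z')$. Let $a=(z_0+\hp\cdot z')/|z|$. For each $z\neq0$ the set $\{a=0\}$ is null. By compactness of the unit sphere, the measure of $\{p\in\operatorname{supp}\psi:|a|\leq2\eta\}$ tends to zero with $\eta$, uniformly in $z$.

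Split $\psi$ by a smooth cutoff in $a/\eta$. Where $|a|\leq2\eta$, use the Cauchy--Schwarz inequality. Where $|a|\geq\eta$, divide the equation by $i|z|a$ and integrate by parts in $p$. With norms taken over $\operatorname{supp}\psi$, this gives
$$\Big|\int\mathcal Ff^n\,\psi\,\ud p\Big|\leq o_\eta(1)\,\|\mathcal Ff^n\|_{L^2_p}+C_\eta|z|^{-1}\sum_\alpha\|\mathcal FG^n_\alpha\|_{L^2_p}.$$
The high frequencies of the averages are thus uniformly small in $L^2$.
\end{proof}

\begin{proposition}\label{prop:weak}
Under the hypotheses of Theorem~\ref{thm:vacuum}, there is a weak solution satisfying \eqref{pointwise}.
\end{proposition}
\begin{proof}
Let $M=2^{\sigma+1}\ep$, and choose $\ep_0$ so that $e^{\pi C_1M}\leq2$. On the cylinder, $0\leq f_\ini\leq\frac12M\Psi$. Set $\Theta:=\frac12Me^{C_1M\tau}\Psi$, so that $\Theta\leq M\Psi$ for $\tau\leq\pi$.

\pfstep{Step~1: Approximate solutions} For $n\geq1$ we solve
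\begin{equation}\label{approx}
\cT f^n=\nabla_P\cdot(A^n\nabla_Pf^n+b^nf^n),\qquad A^n=A[g^n]+\tfrac MnI,\qquad b^n=2m[g^n]\hP,
\end{equation}
with $f^n(0)=f_\ini$. Here $g^n(\tau)=f^n(\tau-\frac1n)$ for $\tau\geq\frac1n$, and $g^n=0$ for $\tau<\frac1n$. We show, by induction over time intervals of length $\frac1n$, that $f^n$ exists on $[0,\pi]$ and that $0\leq f^n\leq\Theta$.

On each interval, $g^n$ is already known and $0\leq g^n\leq M\Psi$. So Lemma~\ref{lem:linear}, with $\ell'=0$, provides $f^n\geq0$. Let $h=\max\{f^n-\Theta,0\}$. By Lemma~\ref{lem:chain},
$$\frac12\frac{\ud}{\ud\tau}\iint h^2=-\iint\nabla_Ph\cdot(A^n\nabla_Ph+b^nh)-\iint\Big(\nabla_Ph\cdot(A^n\nabla_P\Theta+b^n\Theta)+C_1M\Theta h\Big).$$
The last integral is non-negative by Lemma~\ref{lem:barrier}, which extends by density to non-negative test functions in $H^1$. The first term on the right is at most $C_n\iint h^2$. So $h=0$, which closes the induction.

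\pfstep{Step~2: Compactness} Along a subsequence, $f^n\to f$ weak-$*$ in $L^\infty$, and $0\leq f\leq M\Psi$. The adjoint of the right side of \eqref{approx} is a second-order operator in $P$ whose coefficients are locally bounded on $\{P\neq0\}$, uniformly in $n$. By \eqref{Vcov} with $F=0$, the functions $f^n$, written in the variables $(t,x,p)$, therefore satisfy the hypotheses of Lemma~\ref{lem:avg}.

By uniform approximation with sums of products, the conclusion of that lemma extends to continuous, compactly supported $\psi(t,x,p)$. Small and large $|P|$ contribute uniformly little to the moments, because $f^n\leq M\Psi$. Hence the cylinder moments $\rho[f^n]$, $J[f^n]$, $m[f^n]$ converge to those of $f$ in $L^2_{\rm loc}$ of the interior of $\cD$. By continuity of translations, so do the moments of $g^n$.

\pfstep{Step~3: The limit} Test \eqref{approx} with a function supported in a compact subset of $\cD\times\{P\neq0\}$, and put all derivatives on the test function. Each nonlinear term is a product of $f^n$ with a bounded, strongly convergent moment of $g^n$. We can therefore pass to the limit. By Proposition~\ref{prop:conf}, $f$ is a weak solution of \eqref{Landau}. Since $|P|=w$, it satisfies \eqref{pointwise}.
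\end{proof}

\section{Putting everything together (Proofs of Theorems~\ref{thm:small} and \ref{thm:large})}\label{sec:everything}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Observe that $U$ solves \eqref{kin}--\eqref{con} with parameter $\ep$ if and only if $\ep U$ solves it with parameter $1$.

\pfstep{Step~1: Approximate solutions} For data in $\bH$, the system \eqref{kin}, \eqref{max} with $\ep=0$ is solved by
$$\bar f_\pm(\tau,X,P)=\phi_\pm\big(X\exp(-\tau\hP),P\big)$$
together with Duhamel's formula for the fields. Right translations preserve $\ud X$ and commute with the $R_i$. So this defines a bounded linear map from $\bH$ to $C([0,\pi];\bH)$. Let $\bar U^\infty$ be the image of $U_0$. By non-degeneracy, $\bar f^\infty\geq\psi(|P|)$. Lemma~\ref{lem:coeff} then gives $\lambda[\bar f^\infty]\geq\lambda[\psi(|\cdot|)]>0$.

Choose $U_0^n\to U_0$ in $\bH$ with densities in $C_c^\infty(\Sp\times(\R^3\setminus\{0\}))$. These data need not be admissible. Their images $\bar U^n$ belong to $\cX(\pi)$ and converge to $\bar U^\infty$ in $C([0,\pi];\bH)$. After discarding finitely many $n$, the set
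$$\cK:=\bigcup_{n\leq\infty}\bar U^n([0,\pi])$$
is compact, and $\lambda>0$ on it. Let $C_*$ and $\delta_*$ be the constants associated with $\cK$ and $M=1$. They do not depend on $n$ or $\ep$.

\pfstep{Step~2: The solution} Fix $n$ with $\|U_0^n-U_0\|_\bH\leq\delta:=\delta_*/3$. The function $\bar U^n$ satisfies the equation in Proposition~\ref{prop:pert} with $S_\pm=\sqrt\ep\,\cJ_\pm(\bar U^n,\bar U^n)$. If $\ep_0$ is small and $\ep\leq\ep_0$, then \eqref{background} holds and $\|S\|_{L^2([0,\pi];\cH^k)}\leq C_n\sqrt\ep\leq\delta$. Proposition~\ref{prop:pert}, with data $\ep^{-1}U_\ini$, gives a solution $U^\ep\in\cX(\pi)$ with
\begin{equation}\label{close}
\sup_{[0,\pi]}\|U^\ep-\bar U^n\|_\bH\leq2C_*\big(\|\ep^{-1}U_\ini-U_0^n\|_\bH+C_n\sqrt\ep\big).
\end{equation}
By \eqref{product} and Proposition~\ref{prop:conf}, $\ep U^\ep$ defines a non-negative global strong solution with data $U_\ini$. It is unique by Proposition~\ref{prop:unique}. Lemma~\ref{lem:decay} gives \eqref{decay} with $D=C\ep$.
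\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Let $\bar U$ be the solution from Proposition~\ref{prop:large}. Apply Proposition~\ref{prop:pert} with $\ep=1$, $T=\pi$, $S=0$, $\cK=\bar U([0,\pi])$ and $M=\int_0^\pi\|\nabla_P\bar U\|_k^2$. For $\delta=\delta_*$ we obtain a solution $U$ with $\|U-\bar U\|_{\cX_1}\leq2C_*\|U_\ini-U_0\|_\bH$. The theorem follows from Propositions~\ref{prop:conf} and \ref{prop:unique}, and from Lemma~\ref{lem:decay} applied to $U$ and to $U-\bar U$.
\end{proof}

\section{Long-time asymptotics}\label{sec:long}

By \eqref{Vcov} with $F=0$, a free trajectory $t\mapsto(t,x+t\hp,p)$ corresponds on the cylinder to the curve
\begin{equation}\label{line}
\tau\mapsto\big(\tau,\,X\exp(\tau\hP),\,P\big),
\end{equation}
where $(X,P)$ is given by \eqref{frame}. Along it, $\tau$ increases with $t$ and stays below $\pi$.

\subsection{Existence of the limit (Proof of Theorem~\ref{thm:scatter})}

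\begin{proof}
Let $h\in C_c([0,\pi]\times\Sp\times\R^3)$. By \eqref{line}, $h^\sharp(t,x,p)$ converges as $t\to\infty$ whenever $p\neq0$. It is bounded and supported in a fixed set $\{|p|\jb x^2\leq C\}$, which has finite measure. So $h^\sharp(t)$ converges in $L^1(\R^6)$.

By \eqref{product}, $f_\pm\in C([0,\pi]\times\Sp;L^1(\R^3))$. Given $\eta>0$, a partition of unity provides $h$ as above with $N(f_\pm-h)\leq\eta$. By \eqref{hdecay}, $\|f_\pm^\sharp(t)-h^\sharp(t)\|_{L^1}\lesssim\eta$ for all $t$. Hence $f_\pm^\sharp(t)$ is Cauchy in $L^1$ as $t\to\infty$.

Finally, $\sE$ and $\sB$ are continuous on $[0,\pi]\times\Sp$, so the radiation field exists by Lemma~\ref{lem:decay}.
\end{proof}

\subsection{The limit need not be thermal (Proof of Theorem~\ref{thm:dense})}

\begin{proof}
Recall that $\ud x\,\ud p=\ud X\,\ud P$ at $t=0$. Choose non-negative functions in $C_c^\infty(\Sp\times\R^3)$ which have equal integrals and approximate $g_\pm$ in $L^1$. Add the same small positive multiple of $e^{-|P|}$ to both. This gives $\phi_\pm$ with $\|\phi_\pm-g_\pm\|_{L^1}\leq\eta/2$. The function $\rho[\phi_+-\phi_-]$ has mean zero on $\Sp$. So with $\sE=\nabla\Delta_{\Sp}^{-1}\rho[\phi_+-\phi_-]$ and $\sB=0$ we obtain an admissible non-degenerate $U_0$.

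Take $U_\ini=\ep U_0$. The estimate \eqref{close} holds for each large $n$ once $\ep$ is small. By uniqueness, the restriction of $U^\ep$ to $\cD$ does not depend on $n$. Letting first $\ep\to0$ and then $n\to\infty$, we find that the physical solution satisfies $N(\ep^{-1}f_\pm-\bar f_\pm^\infty)\to0$. Since $(\bar f_\pm^\infty)^\sharp=\phi_\pm$ at all times, \eqref{hdecay} gives $\|\ep^{-1}f_{\pm,\infty}-\phi_\pm\|_{L^1}\to0$ as $\ep\to0$.
\end{proof}

\subsection{Bounded solutions near vacuum (Proof of Theorem~\ref{thm:vacuum})}

\begin{proof}
Existence is Proposition~\ref{prop:weak}. Let $f$ be any weak solution satisfying \eqref{pointwise}. Its cylinder moments $\rho,J,m$ are $O(\ep)$, so the density bound follows from Lemma~\ref{lem:decay}.

Let $\varphi\in C_c^\infty(\R^3\times(\R^3\setminus\{0\}))$ and set $\varphi^\flat(t,x,p)=\varphi(x-t\hp,p)$. By \eqref{line}, on the cylinder $\varphi^\flat=\varphi_0(X\exp(-\tau\hP),P)$ for some $\varphi_0\in C_c^\infty(\Sp\times(\R^3\setminus\{0\}))$. Its first and second $P$-derivatives are bounded uniformly in $\tau\leq\pi$, and $|P|$ is bounded below on its support. So the operator $L_f$ of the cylinder maps it to a function of size at most $C_\varphi\ep$. Returning to Minkowski space by Lemma~\ref{lem:cov}, we get
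$$|L_f\varphi^\flat|\leq C_\varphi\,\ep\,\Omega^2\,\frac w{|p|}\leq C_\varphi\,\ep\jb t^{-2}$$
on the support of $\varphi^\flat$, where $w/|p|=\frac12\jb{x-t\hp}^2$ is bounded. At each time this support has the same finite measure. Hence \eqref{weak} gives
$$\Big|\frac{\ud}{\ud t}\iint f^\sharp\varphi\,\ud x\,\ud p\Big|=\Big|\iint f\,L_f\varphi^\flat\,\ud x\,\ud p\Big|\leq C_\varphi\,\ep^2\jb t^{-2}.$$
So $f^\sharp(t)$ converges in the sense of distributions on $\{p\neq0\}$, at the rate \eqref{rate}. By \eqref{pointwise}, $f^\sharp(t)$ is dominated by the fixed integrable function $C\ep(1+w(0,x,p))^{-\sigma}$. The convergence therefore holds weakly in $L^1(\R^6)$.
\end{proof}

\end{document}
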